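\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}
\title[Screened Vlasov-Poisson system]{Logarithmic Velocity Bounds for the Vlasov-Poisson System with Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth in time of the maximal velocity for the three-dimensional Vlasov-Poisson system with a screened interaction. The interaction may be attractive, or of mixed sign between several species, so that solutions need not disperse. For all nonnegative, compactly supported $C^1$ data, with no smallness or symmetry, the maximal velocity is shown to be $O(\log^{7/3}t)$. This excludes every polynomial rate of growth.
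\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Models}

The Vlasov equation describes a collisionless gas moving in its own mean field. When a background medium screens this field, the Coulomb potential is replaced by a potential with the same singularity and a shorter range.

We consider $n$ species of particles in $\R^3$, with masses $m_i>0$ and distribution functions $f_i(t,x,v)\ge0$. The system is
\begin{equation}\label{VP}
\left\{
\begin{array}{l}
\displaystyle \partial_tf_i+v\cdot\nabla_xf_i+E_i\cdot\nabla_vf_i=0,\qquad x,v\in\R^3,\ t>0,\\[2mm]
\displaystyle E_i=-\frac1{m_i}\sum_{j=1}^n\nabla\phi_{ij}*\rho_j,\qquad \rho_j=\int_{\R^3}f_j\,dv,\\[4mm]
f_i(0,x,v)=f_{i,0}(x,v).
\end{array}
\right.
\end{equation}
The potentials $\phi_{ij}=\phi_{ji}\in C^3(\R^3\setminus\{0\})$ are real and even. We assume that, for some $C_0>0$ and $\sigma>1$,
\begin{equation}\label{H}
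|\nabla^k\phi_{ij}(x)|\le C_0|x|^{-1-k}(1+|x|)^{-\sigma},\qquad 0\le k\le3.
\end{equation}
No sign condition is imposed. The main example is
\[
\phi_{ij}(x)=a_{ij}\frac{e^{-|x|}}{|x|},\qquad a_{ij}=a_{ji}\in\R,
\]
which gives the screened Vlasov-Poisson, or Vlasov-Yukawa, system. It contains the attractive case $n=1$, $a_{11}<0$, and the plasma $a_{ij}=q_iq_j$ with charges $q_i$ of both signs.

Classical solutions conserve the energy
\[
\mathcal E=\sum_i\frac{m_i}2\iint|v|^2f_i\,dvdx+\frac12\sum_{i,j}\int\rho_i\,(\phi_{ij}*\rho_j)\,dx .
\]
In the attractive case, a large multiple of any nonzero datum has $\mathcal E<0$. The potential energy then stays away from zero, and so does the supremum of the density. Thus part of the matter may remain bound forever, and the field need not decay. The question is how much speed such a field can give to a particle over a long time.

\subsection{Main theorem}

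We first fix the notation. We write $f=\sum_if_i$ and $\rho=\sum_i\rho_i$. The norm of $L^p$ is $\|\cdot\|_p$, the ball of center $x$ and radius $r$ is $B(x,r)$, and $x_1,v_1$ are the first components of $x,v$. The maximal velocity up to time $t$ is
\[
Q(t)=\max\{|v|:\ (x,v)\in\supp f(s),\ 0\le s\le t\}.
\]
For $P\in\R$ we split the density into
\[
\rho_{>P}=\int_{v_1>P}f\,dv,\qquad \rho_{\le P}=\int_{v_1\le P}f\,dv .
\]
We fix a smooth nondecreasing function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The relation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the potentials, the masses and the initial data.

Our result is the following (it is a consequence of Theorem \ref{final} below).

\begin{theorem}\label{main}
Assume \eqref{H}, and let $f_{i,0}\in C^1_c(\R^3\times\R^3)$ be nonnegative. Then the classical solution of \eqref{VP} is global, and the following hold for all $t\ge0$.
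\begin{enumerate}
\item The maximal velocity satisfies
\[
Q(t)\lesssim\log^{7/3}(e+t).
\]
\item The density and the fields satisfy
\[
\|\rho(t)\|_\infty+\sum_i\|E_i(t)\|_\infty\lesssim\log^{7}(e+t).
\]
\item For every $k\ge2$ there is a constant $C_k$ such that
\[
\iint|v|^kf\,dvdx\le C_k\log^{7(k-2)/3}(e+t).
\]
\end{enumerate}
\end{theorem}

\subsection{Review of previous works and significant points of the paper}

Bounding $Q(t)$ is the central step in the classical theory of the Vlasov-Poisson system, because solutions can be continued as long as $Q$ is finite. Symmetric solutions were treated by Batt \cite{Batt} and Horst \cite{Horst82}. Global existence for general data is due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sch91}, and Lions and Perthame \cite{LP}. Horst \cite{Horst93} obtained an almost linear bound on $Q(t)$, and the exponent was lowered in later works such as \cite{Sch11,Pallard}.

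For one repulsive species, the decay estimates of Illner and Rein \cite{IR} and Perthame \cite{Per} give more. Rein \cite{Rein98} deduced $Q(t)\lesssim(1+t)^{2/3}$ from them. Very recently, Wang \cite{Wang2} proved that $Q$ is bounded for the repulsive Vlasov-Poisson system. Decay estimates of this kind are false in the presence of bound matter.

For screened interactions, the long time behavior has been studied in perturbative regimes. We refer to \cite{Duan,IRW} for small data, to \cite{BMM,HNR} for perturbations of homogeneous equilibria, and to \cite{WXX} for a two-species result. For attractive or mixed-sign forces with a Coulomb singularity and general large data, all the bounds on $Q(t)$ known to us are powers of $t$, with or without screening.

The main points of this paper are as follows.

\begin{itemize}
\item We replace the powers of $t$ by a power of $\log t$, for screened interactions of any sign. No decay of the solution is used. The proof does not rely on an earlier global existence theorem.
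\medskip

\item We bound the density pointwise by its own Newtonian potential, up to a factor $Q$ and two logarithms (Theorem \ref{pointwise}). This prevents the matter from focusing along the path of a fast particle at late times. The proof combines the change of variables of Bardos and Degond \cite{BD} with the maximal function technique of Crippa and De Lellis \cite{CD}.
\medskip

\item The interaction of fast and slow particles is controlled on the whole time interval by one space-velocity weight (Proposition \ref{weighted}). The weight is an interaction functional of Bony type \cite{Bony}, localized in velocity.
\medskip

\item The interaction of fast particles with each other is controlled by Serre's compensated integrability \cite{Serre18} (Proposition \ref{L2}). This tool was applied to the Vlasov-Poisson system in \cite{Serre19,Wang1}. Here it is applied only to the fast part of the solution, whose mass is small.
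\end{itemize}

We stress two things that are not proved. We do not show that $Q$ is bounded. We also do not treat unscreened gravity, that is, $\sigma=0$. That model has traveling bound states with arbitrarily small mass and fixed $L^\infty$ norm, obtained by rescaling a steady state, and for them the total impulse defined below grows linearly in time.

\subsection{Method of proof and plan of the paper}

Fix a time $T$, put $Q=Q(T)$, and choose the first axis along a velocity of maximal length. We study the total impulse $I(P)$ received up to time $T$ by particles while they lie in the region $\{v_1>P\}$. It bounds the mass of this region. It also measures how often particles enter and leave it.

The goal is to show that raising $P$ by about $Q/\log T$ divides $I(P)$ by a fixed factor, provided $Q$ exceeds a power of $\log T$. The force on a fast particle has three parts. Other fast particles contribute little, since a small mass with a short range interaction disperses. Distant slow particles contribute little, since they are overtaken quickly. For nearby slow particles, we need the product of the fast and slow densities. The pointwise estimate turns this product into an interaction with kernel $|x|^{-1}$ between particles with different velocities, and the weighted estimate applies again.

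After about $\log T$ steps the impulse is smaller than a large negative power of $T$. The fastest particle then meets essentially only slower matter, and this matter cannot accelerate it to speed $Q$.

Section \ref{pre} collects the basic estimates. Section \ref{density} contains the pointwise estimate of the density. The decay of the impulse is proved in Section \ref{high}, and the fastest characteristic is treated in Section \ref{fastest}.

\section{Preliminary}\label{pre}

\subsection{Classical solutions}

We use the standard local theory, see \cite{Batt} and \cite[Theorem 1.1]{Rein07}. Its proof needs only the bounds
\[
\|E_i\|_\infty\lesssim\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3},\qquad
\|\nabla E_i\|_\infty\lesssim\|\rho\|_1+(1+\|\rho\|_\infty)\Big(1+\log_+\sum_j\|\nabla\rho_j\|_\infty\Big),
\]
which follow from \eqref{H} as in the Coulomb case. Thus \eqref{VP} has a unique $C^1$ solution on a maximal interval $[0,T_*)$, and $Q(t)\to\infty$ as $t\to T_*$ if $T_*<\infty$.

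Each $f_i$ is constant along the measure preserving flow $\dot X=V$, $\dot V=E_i(t,X)$. Hence $\|f\|_\infty\lesssim1$, and $M=\iint f\,dvdx$ is constant. We assume $M>0$. For every $C^1$ function $w(t,x,v)$,
\begin{equation}\label{transport}
\frac d{dt}\iint wf\,dvdx=\sum_i\iint(\partial_tw+v\cdot\nabla_xw+E_i\cdot\nabla_vw)f_i\,dvdx .
\end{equation}

Splitting at $|v|=a$ and optimizing in $a$, we have for $h=h(v)\ge0$
\begin{equation}\label{interp}
\int h\,dv\le C\|h\|_\infty^{2/5}\Big(\int|v|^2h\,dv\Big)^{3/5}.
\end{equation}
By \eqref{interp} and the Hardy-Littlewood-Sobolev inequality, the potential energy is bounded in absolute value by
\[
C\|\rho\|_{6/5}^2\lesssim\|\rho\|_{5/3}^{5/6}\lesssim\Big(\iint|v|^2f\,dvdx\Big)^{1/2}.
\]
Conservation of energy therefore gives
\begin{equation}\label{energy}
\sup_{t<T_*}\iint|v|^2f\,dvdx\lesssim1 .
\end{equation}

We now fix the setting for the rest of the paper. Choose $t_0\in(0,T_*)$ once and for all. Let $T<T_*$ and $Q=Q(T)$. Since we seek an upper bound for $Q$, we may assume
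\begin{equation}\label{large}
Q\ge2Q(t_0)+e^2 .
\end{equation}
The hypotheses are invariant under rotations. We may thus assume that a characteristic in the support of some $f_i$ has velocity $(Q,0,0)$ at a time $t_*\le T$. Let $R_0$ be such that $|x|\le R_0$ on $\supp f(0)$, and put
\[
\Theta=T+Q,\qquad L=\log\Theta\ge2,\qquad R=1+R_0+QT\lesssim\Theta^2 .
\]
For $t\le T$, the density is supported in $B(0,R)$ and satisfies $\|\rho(t)\|_\infty\lesssim Q^3$. Implicit constants never depend on $T$ or $Q$.

\subsection{The force field}

Define
\[
\omega(z)=|z|^{-2}(1+|z|)^{-\sigma},\qquad F=\omega*\rho,\qquad U=|\cdot|^{-1}*\rho .
\]
Then $|E_i|\lesssim F$, and $\omega\in L^1(\R^3)$ because $\sigma>1$. Note that $U$ is the unscreened potential.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator. The first lemma is a local Lipschitz estimate for the field at a fixed time.

\begin{lemma}[Regularity of the field]\label{field}
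Let $x\in\R^3$, $r>0$, and let $g=C_1\mathcal M(|\nabla E_i|\mathbf 1_{B(x,3r)})$, where $C_1$ is a sufficiently large absolute constant.

\noindent{\rm(i)} If $|y-x|\le r$ and $|y'-x|\le r$, then
\[
|E_i(y)-E_i(y')|\le(g(y)+g(y'))|y-y'| .
\]
\noindent{\rm(ii)} With $m=\int\rho(z)(1+|z-x|/r)^{-3}dz$,
\[
\int_{B(x,r)}g\,dy\lesssim L^2\big(m+\Theta^{-9}r^3\|\rho\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Let $d=|y-y'|\le2r$. The difference between $E_i(y)$ and the mean of $E_i$ over $B(y,d)\cap B(y',d)$ is at most
\[
C\int_{B(y,d)}\frac{|\nabla E_i(z)|}{|z-y|^2}\,dz\le Cd\,\mathcal M(|\nabla E_i|\mathbf 1_{B(x,3r)})(y).
\]
The same holds at $y'$, and (i) follows.

For (ii), we first observe that $|\widehat{\nabla\phi_{ij}}(\xi)|\lesssim|\xi|^{-1}$. To see this, cut $\nabla\phi_{ij}$ smoothly at $|z|=|\xi|^{-1}$, integrate by parts twice in the outer piece, and use \eqref{H}. Hence $h\mapsto\nabla(\nabla\phi_{ij}*h)$ is bounded on $L^2$, and by \eqref{H} it is a Calder\'on-Zygmund operator. Its norm on $L^p$, like that of $\mathcal M$, is $O(1/(p-1))$ for $1<p\le2$, see \cite[Chapters I and II]{Stein}.

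Take $1/p=1-1/L$, so that $1/(p-1)\le L$. Split each $\rho_j$ into its parts inside and outside $B(x,6r)$. The outer parts contribute at most $Cr^{-3}m$ to $|\nabla E_i|$ on $B(x,3r)$. By H\"older's inequality,
\begin{align*}
\int_{B(x,r)}g\,dy&\lesssim Lr^{3/L}\|\nabla E_i\|_{L^p(B(x,3r))}
\lesssim Lr^{3/L}\big(L\|\rho\|_{L^p(B(x,6r))}+r^{3/p-3}m\big)\\
&\lesssim L^2(r^3\|\rho\|_\infty)^{1/L}m^{1-1/L}+Lm .
\end{align*}
Finally, since $\Theta^{9/L}=e^9$, we have $a^{1/L}m^{1-1/L}\le e^9(\Theta^{-9}a+m)$ for all $a\ge0$.
\end{proof}

Next we dominate $\omega$ by kernels which depend on one variable only. Set
\[
D=(QL^3)^{1/2},\qquad r_l=2^{-l}D^{-1}\quad(l\ge0),
\]
and let $\varphi_l$ be the indicator function of $B(0,r_l)$ divided by its volume. For $s\in\R$ define
\[
\kappa(s)=(|s|+r_0)^{-2},\qquad k_l(s)=(|s|+r_l)^{-1}(1+|s|/R)^{-1}.
\]

\begin{lemma}[Decomposition of the kernel]\label{kernel}
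We have
\begin{align}
\omega(z)&\lesssim\kappa(z_1)+\sum_{l\ge0}r_l\,(\varphi_l*\varphi_l)(z)\qquad(z\ne0),\label{k1}\\
(\varphi_l*\varphi_l*|\cdot|^{-1})(z)&\lesssim k_l(z_1)\qquad(|z|\le2R),\label{k2}
\end{align}
and
\begin{equation}\label{k3}
\|\kappa\|_{L^1(\R)}+QL^2\sum_{l\ge0}r_l\|k_l\|_{L^1(\R)}\lesssim D .
\end{equation}
\end{lemma}

\begin{proof}
If $|z|>r_0$, then $\omega(z)\le4\kappa(z_1)$. If $r_l/2<|z|\le r_l$, then $\omega(z)\le4r_l^{-2}$ and $(\varphi_l*\varphi_l)(z)\gtrsim r_l^{-3}$. This proves \eqref{k1}.

By Newton's theorem, the left side of \eqref{k2} is at most $\min\{|z|^{-1},2r_l^{-1}\}$. This proves \eqref{k2}.

Finally, $\|\kappa\|_1=2D$. Since $1\le D\le\Theta^2$, we have $\|k_l\|_1\lesssim\log(2R/r_l)\lesssim L+l$. The second term in \eqref{k3} is thus at most $CQL^3/D=CD$.
\end{proof}

\subsection{Compensated integrability}

We use the following case of \cite[Theorem 2.3]{Serre18}.

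\begin{lemma}[Serre]\label{serre}
Let $S$ be a bounded, measurable, compactly supported field of symmetric positive semidefinite $4\times4$ matrices on $\R^4$. Suppose that its row-wise divergence $\Div S$ is a finite measure, of total mass $\|\Div S\|$. Then
\[
\int_{\R^4}(\det S)^{1/3}\le C\|\Div S\|^{4/3},
\]
with an absolute constant $C$.
\end{lemma}

The determinant of a kinetic tensor is bounded below in terms of the density.

\begin{lemma}\label{det}
Let $h=h(v)$ be compactly supported, with $0\le h\le H$, and let $\varrho=\int h\,dv$. Then
\[
\det\int(Q,v)\otimes(Q,v)\,h\,dv\ge cH^{-2}Q^2\varrho^6,
\]
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
We may assume $\varrho>0$. Put $u=\varrho^{-1}\int vh\,dv$ and $\Sigma=\int(v-u)\otimes(v-u)h\,dv$. The matrix $\Sigma$ is positive definite, and the determinant in question equals $Q^2\varrho\det\Sigma$. After a volume preserving affine change of $v$, we have $u=0$ and $\Sigma=(\det\Sigma)^{1/3}\mathrm{Id}$. Then \eqref{interp} gives $\varrho\le CH^{2/5}(\det\Sigma)^{1/5}$, as required.
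\end{proof}

\section{Pointwise estimate of the density}\label{density}

Fix a species $i$, a time $t\in[t_0,T]$, and a point $x$ for which the set
\[
\Omega=\{v:\ (x,v)\in\supp f_i(t)\}
\]
is not empty. Since $\rho_i(t,x)\lesssim|\Omega|$, it is enough to estimate the measure of $\Omega$.

For $v\in\Omega$, follow backward the characteristic which passes through $(x,v)$ at time $t$. Its position at time $t-s$ is
\begin{equation}\label{Y}
Y(s,v)=x-sv+\int_0^s(s-\tau)E_i(t-\tau,Y(\tau,v))\,d\tau,\qquad0\le s\le t .
\end{equation}
This characteristic stays in the support of $f_i$. Therefore
\begin{equation}\label{cone}
|Y(s,v)-x|\le Qs,\qquad|Y(t,v)|\le R_0 .
\end{equation}

Let $g(s,\cdot)$ be the function of Lemma \ref{field} at time $t-s$, with center $x$ and radius $r=Qs$. It is bounded and lower semicontinuous in $(s,y)$. Define
\[
\Lambda(s,v)=\int_0^s\tau\,g(\tau,Y(\tau,v))\,d\tau,\qquad G_s=\{v\in\Omega:\ \Lambda(s,v)\le1/8\}.
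\]
The characteristics issued from $G_s$ spread out as in free transport.

\begin{lemma}\label{spread}
For $0<s\le t$ and every Borel function $h\ge0$,
\[
\int_{G_s}h(Y(s,v))\,dv\le4s^{-3}\int_{B(x,Qs)}h(y)\,dy .
\]
\end{lemma}

\begin{proof}
Let $v,v'\in G_s$, and put $Z(\tau)=\tau^{-1}(Y(\tau,v)-Y(\tau,v'))$. This function is bounded on $(0,s]$. By \eqref{Y}, \eqref{cone} and Lemma \ref{field}(i), for $0<\tau\le s$ we have
\[
|Z(\tau)+(v-v')|\le\big(\Lambda(s,v)+\Lambda(s,v')\big)\sup_{(0,s]}|Z|\le\frac14\sup_{(0,s]}|Z| .
\]
Hence $\sup|Z|\le\frac43|v-v'|$, and then $|Z(s)|\ge\frac23|v-v'|$. So $Y(s,\cdot)$ is injective on $G_s$, and its inverse has Lipschitz constant at most $3/(2s)$. The image of Lebesgue measure on $G_s$ therefore has density at most $(3/(2s))^3\le4s^{-3}$. It is carried by the closed ball in \eqref{cone}.
\end{proof}

The remaining velocities are counted by stopping each characteristic when it leaves $G_s$.

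\begin{proposition}\label{bad}
We have
\[
|\Omega\setminus G_t|\lesssim L^2\big(QU(t,x)+\Theta^{-1}\big).
\]
\end{proposition}

\begin{proof}
The function $\Lambda(\cdot,v)$ is continuous and nondecreasing. Thus, for $v\in\Omega\setminus G_t$,
\[
\int_0^t\mathbf 1_{G_s}(v)\,s\,g(s,Y(s,v))\,ds=\frac18 .
\]
We integrate in $v$ and apply Lemma \ref{spread}, followed by Lemma \ref{field}(ii). This gives
\[
|\Omega\setminus G_t|\le32\int_0^t\frac1{s^2}\int_{B(x,Qs)}g(s,y)\,dyds
\lesssim L^2\Big(\int_0^t\frac{m(s)}{s^2}\,ds+\Theta^{-9}Q^6T^2\Big),
\]
where
\[
m(s)=\int\rho(t-s,z)\Big(1+\frac{|z-x|}{Qs}\Big)^{-3}dz .
\]
Clearly $\Theta^{-9}Q^6T^2\le\Theta^{-1}$. Between the times $t-s$ and $t$, each particle moves a distance at most $Qs$. Consequently
\[
m(s)\le8\int\rho(t,z)\Big(1+\frac{|z-x|}{Qs}\Big)^{-3}dz .
\]
For $d>0$ we have $\int_0^\infty s^{-2}(1+d/(Qs))^{-3}ds=Q/(2d)$. Hence $\int_0^ts^{-2}m(s)\,ds\le4QU(t,x)$, and the proposition follows.
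\end{proof}

Now apply Lemma \ref{spread} with $s=t$ and $h=\mathbf 1_{\{|y|\le R_0\}}$. By \eqref{cone}, it gives $|G_t|\lesssim t^{-3}$. Together with Proposition \ref{bad} and $t_0\le t\le\Theta$, this yields
\[
\rho_i(t,x)\lesssim L^2\big(QU(t,x)+t^{-1}\big).
\]
The point $x$ and the support of $\rho(t)$ both lie within distance $R_0+Qt$ of the origin. Hence
\[
U(t,x)\ge\frac M{2(R_0+Qt)}\gtrsim\frac1{Qt},
\]
and the term $t^{-1}$ can be absorbed. If $\Omega$ is empty, then $\rho_i(t,x)=0$. Summing over the species, we arrive at the following estimate.

\begin{theorem}[Pointwise estimate]\label{pointwise}
For $t_0\le t\le T$ and $x\in\R^3$,
\[
\rho(t,x)\lesssim QL^2\,U(t,x).
\]
\end{theorem}

\section{In the high velocity region}\label{high}

Throughout this section, $P\ge Q/2$ and $0<\delta\le Q$. Implicit constants do not depend on $P$ or $\delta$. For an interval $J\subset[0,T]$, define the impulse
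\[
I_J(P)=\int_J\int_{\R^3}\rho_{>P}\,F\,dxdt,\qquad I(P)=I_{[0,T]}(P).
\]
It is nonincreasing in $P$. We also set
\[
\chi_P(v)=\chi\Big(\frac{v_1-P}\delta\Big),\qquad\mu_P(t)=\iint\chi_Pf\,dvdx .
\]
Since $|\nabla\chi_P|\lesssim\delta^{-1}\mathbf 1_{\{v_1>P\}}$, we have
\begin{equation}\label{cross}
\sum_i\int_J\iint|E_i||\nabla\chi_P|f_i\,dvdxdt\lesssim\delta^{-1}I_J(P).
\end{equation}
By \eqref{large}, $\rho_{>P}$ vanishes for $t\le t_0$. In particular $\mu_P(0)=0$. It follows from \eqref{transport}, \eqref{cross} and \eqref{energy} that
\begin{equation}\label{mass}
\sup_{t\le T}\mu_P(t)\lesssim\min\{Q^{-2},\ \delta^{-1}I(P)\}.
\end{equation}

\subsection{The case of separated velocities: Weighted estimate}

\begin{proposition}\label{weighted}
Let $k\ge0$ be continuous and integrable on $\R$. Then
\[
\int_0^T\iint k(x_1-y_1)\,\rho_{>P+3\delta}(t,x)\,\rho_{\le P}(t,y)\,dxdydt\lesssim\|k\|_1\,\delta^{-2}I(P).
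\]
\end{proposition}

\begin{proof}
Let $K(s)=\int_{-\infty}^sk$, so that $0\le K\le\|k\|_1$. Consider the weight
\[
w(x,v,y,u)=K(x_1-y_1)\,\chi_{P+2\delta}(v)\,(1-\chi_P(u))
\]
and the functional
\[
\mathcal J(t)=\int w(x,v,y,u)f(t,x,v)f(t,y,u)\,dxdvdydu .
\]
Where the product of the two cut-offs is not zero, we have $v_1-u_1\ge\delta$. The product equals one if $v_1>P+3\delta$ and $u_1\le P$. Therefore
\[
(v\cdot\nabla_x+u\cdot\nabla_y)w\ge\delta\,k(x_1-y_1)\,\mathbf 1_{\{v_1>P+3\delta\}}\mathbf 1_{\{u_1\le P\}} .
\]
Differentiate $\mathcal J$ by means of \eqref{transport} in each of the two sets of variables, and integrate in time. By \eqref{cross}, the terms containing $\nabla_vw$ and $\nabla_uw$ are bounded by $CM\|k\|_1\delta^{-1}I(P)$. By \eqref{mass}, the same bound holds for $\mathcal J(T)$, while $\mathcal J(0)=0$. Dividing by $\delta$ gives the claim.
\end{proof}

\subsection{The case of two fast particles: $L^2$ estimate}

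\begin{proposition}\label{L2}
We have
\[
\int_0^T\|\rho_{>P+\delta}(t)\|_2^2\,dt\lesssim Q^{1/3}\delta^{-1}I(P).
\]
\end{proposition}

\begin{proof}
Let $\varrho=\int\chi_Pf\,dv$, so that $\rho_{>P+\delta}\le\varrho$. For $J=[t_1,t_2]\subset[0,T]$, consider in the variables $(\tau,x)=(Qt,x)$ the tensor
\[
S(\tau,x)=\mathbf 1_J(t)\int(Q,v)\otimes(Q,v)\,\chi_P(v)f(t,x,v)\,dv .
\]
Since $Q\partial_\tau=\partial_t$, equation \eqref{VP} gives
\[
\Div S=\mathbf 1_J(t)\sum_i\int E_i\cdot\nabla_v\big[\chi_P\,(Q,v)\big]f_i\,dv
+\big(\partial_t\mathbf 1_J\big)\int(Q,v)\,\chi_Pf\,dv .
\]
On the support of $f$ we have $|(Q,v)|\le2Q$ and
\[
\big|\nabla_v[\chi_P\,(Q,v)]\big|\lesssim Q\delta^{-1}\mathbf 1_{\{v_1>P\}} .
\]
Taking into account that $d\tau=Q\,dt$, we get
\[
\|\Div S\|\lesssim Q^2\big(\mu_P(t_1)+\mu_P(t_2)+\delta^{-1}I_J(P)\big).
\]
On the other hand, Lemma \ref{det} gives
\[
\int(\det S)^{1/3}d\tau dx\gtrsim Q^{5/3}\int_J\|\varrho\|_2^2\,dt .
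\]
Lemma \ref{serre} now implies
\begin{equation}\label{local}
\int_J\|\varrho\|_2^2\,dt\lesssim Q\big(\mu_P(t_1)+\mu_P(t_2)+\delta^{-1}I_J(P)\big)^{4/3}.
\end{equation}

It remains to make this bound linear in $I(P)$. If $I(P)=0$, then $\varrho=0$ by \eqref{mass}. Otherwise put
\[
b=\min\{Q^{-2},\ \delta^{-1}I(P)\}.
\]
Divide $[0,T]$ into at most $2I(P)/(\delta b)$ intervals $J$ with $I_J(P)\le\delta b$. By \eqref{mass} and \eqref{local}, each of them contributes at most $CQb^{4/3}$. The sum is at most $CQb^{1/3}\delta^{-1}I(P)$, and $b^{1/3}\le Q^{-2/3}$.
\end{proof}

\subsection{Decay of the impulse}

We combine the two preceding estimates with Theorem \ref{pointwise}.

\begin{proposition}\label{contraction}
We have
\[
I(P+7\delta)\lesssim\big(Q^{1/3}\delta^{-1}+D\delta^{-2}\big)I(P).
\]
\end{proposition}

\begin{proof}
Write $a=\rho_{>P+7\delta}$ and $b=\rho_{\le P+\delta}$. Since $\rho=\rho_{>P+\delta}+b$, it follows from \eqref{k1} that
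\begin{align*}
I(P+7\delta)&\lesssim\int_0^T\!\!\int a\,(\omega*\rho_{>P+\delta})\,dxdt
+\int_0^T\!\!\iint\kappa(x_1-y_1)\,a(t,x)\,b(t,y)\,dxdydt\\
&\quad+\sum_{l\ge0}r_l\int_0^T\!\!\int(\varphi_l*a)(\varphi_l*b)\,dxdt\\
&=:(I_1)+(I_2)+(I_3).
\end{align*}

For $(I_1)$, we use $a\le\rho_{>P+\delta}$ and $\omega\in L^1$. This is the essential use of screening. Young's inequality and Proposition \ref{L2} give
\[
(I_1)\le\|\omega\|_1\int_0^T\|\rho_{>P+\delta}\|_2^2\,dt\lesssim Q^{1/3}\delta^{-1}I(P).
\]

For $(I_2)$, Proposition \ref{weighted} at the level $P+\delta$ gives
\[
(I_2)\lesssim\|\kappa\|_1\delta^{-2}I(P).
\]

For $(I_3)$, only the times $t\ge t_0$ matter. We split the potential at a level halfway between the two populations:
\[
U=U^-+U^+,\qquad U^-=|\cdot|^{-1}*\rho_{\le P+4\delta},\qquad U^+=|\cdot|^{-1}*\rho_{>P+4\delta}.
\]
By Theorem \ref{pointwise}, both $\varphi_l*a$ and $\varphi_l*b$ are bounded by
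\[
CQL^2(\varphi_l*U^-+\varphi_l*U^+).
\]
At points where $\varphi_l*U^-\ge\varphi_l*U^+$, we apply this bound to $\varphi_l*b$. At all other points, we apply it to $\varphi_l*a$. Thus, everywhere,
\[
(\varphi_l*a)(\varphi_l*b)\lesssim QL^2\big[(\varphi_l*a)(\varphi_l*U^-)+(\varphi_l*b)(\varphi_l*U^+)\big].
\]
In each product on the right, the velocities of the two populations are separated by $3\delta$. Integrating and using \eqref{k2}, we find
\begin{align*}
\int(\varphi_l*a)(\varphi_l*b)\,dx\lesssim QL^2\iint k_l(x_1-y_1)\big[&\rho_{>P+7\delta}(x)\,\rho_{\le P+4\delta}(y)\\
&+\rho_{>P+4\delta}(x)\,\rho_{\le P+\delta}(y)\big]dxdy .
\end{align*}
Proposition \ref{weighted}, at the levels $P+4\delta$ and $P+\delta$, then yields
\[
(I_3)\lesssim QL^2\sum_{l\ge0}r_l\|k_l\|_1\,\delta^{-2}I(P).
\]
By \eqref{k3}, $(I_2)+(I_3)\lesssim D\delta^{-2}I(P)$. This completes the proof.
\end{proof}

We now iterate, with
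\[
N=\lceil20L\rceil,\qquad\delta=\frac Q{56N}.
\]
For this choice, the factor in Proposition \ref{contraction}, including the implicit constant, is at most
\[
C\big(LQ^{-2/3}+L^{7/2}Q^{-3/2}\big).
\]
It is less than $e^{-1}$ if $Q\ge C_*L^{7/3}$ and $C_*$ is large enough. Moreover $\|F\|_\infty\lesssim Q^3$, so that $I(Q/2)\lesssim TQ^3\le\Theta^4$. After $N$ steps from $P=Q/2$ we reach the level $Q/2+7N\delta=5Q/8$, and we have gained the factor $e^{-N}\le\Theta^{-20}$. This proves the next theorem.

\begin{theorem}[High velocity region]\label{small}
There is a constant $C_*\ge1$, independent of $T$, such that $Q\ge C_*L^{7/3}$ implies
\[
I(5Q/8)\lesssim\Theta^{-16}.
\]
\end{theorem}

\section{Along the fastest characteristic}\label{fastest}

Theorem \ref{small} is an estimate on average over the particles. We still have to exclude that a single characteristic reaches the speed $Q$.

In this section we assume $Q\ge C_*L^{7/3}$. Let $(X,V)$ be the characteristic with $V(t_*)=(Q,0,0)$, and let $t_1<t_*$ be the last time before $t_*$ at which $V_1=7Q/8$. By \eqref{large}, this time exists and $t_1>t_0$. Then $V_1\ge7Q/8$ on $[t_1,t_*]$, and
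\begin{equation}\label{gain}
Q\lesssim\int_{t_1}^{t_*}F(t,X(t))\,dt .
\end{equation}

\begin{proposition}\label{single}
We have
\[
\int_{t_1}^{t_*}F(t,X(t))\,dt\lesssim1+\frac DQ .
\]
\end{proposition}

\begin{proof}
Take $P=5Q/8$ and $\delta=Q/8$. Write $\rho=\rho'+\rho''$, where
\[
\rho'=\int(1-\chi_P)f\,dv,\qquad\rho''=\int\chi_Pf\,dv .
\]

Step 1: The fast part. By \eqref{mass} and Theorem \ref{small}, $\|\rho''\|_1\lesssim\Theta^{-16}$. Also $\|\rho''\|_\infty\lesssim\Theta^3$. Therefore
\begin{equation}\label{fastpart}
\begin{aligned}
\|\omega*\rho''\|_\infty&\lesssim\|\rho''\|_1^{1/3}\|\rho''\|_\infty^{2/3}\lesssim\Theta^{-3},\\
\big\||\cdot|^{-1}*\rho''\big\|_\infty&\lesssim\|\rho''\|_1^{2/3}\|\rho''\|_\infty^{1/3}\lesssim\Theta^{-9}.
\end{aligned}
\end{equation}

Step 2: The slow part. Let $k$ and $K$ be as in Proposition \ref{weighted} and its proof. We apply \eqref{transport} to the weight
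\[
w(t,y,u)=K(X_1(t)-y_1)(1-\chi_P(u)).
\]
Its integral against $f$ lies between $0$ and $M\|k\|_1$. Where $1-\chi_P(u)\ne0$, we have $u_1<3Q/4$, and so $V_1-u_1\ge Q/8$ on $[t_1,t_*]$. Thus
\[
(\partial_t+u\cdot\nabla_y)w\ge\frac Q8\,k(X_1(t)-y_1)(1-\chi_P(u)).
\]
By \eqref{cross} and Theorem \ref{small}, the time integral of the force term is at most $C\|k\|_1$. We conclude that
\begin{equation}\label{slowpart}
\int_{t_1}^{t_*}\int k(X_1(t)-y_1)\rho'(t,y)\,dydt\lesssim\frac{\|k\|_1}Q .
\end{equation}

Step 3: The total force. Apply \eqref{k1} to $\omega*\rho'$. In the resulting sum over $l$, use
\[
\rho'\le\rho\lesssim QL^2\big(|\cdot|^{-1}*\rho'+|\cdot|^{-1}*\rho''\big),
\]
which is Theorem \ref{pointwise}. Note that $QL^2\sum_lr_l\lesssim\Theta^3$. By \eqref{k2} and \eqref{fastpart},
\[
F(t,X(t))\lesssim\Theta^{-3}+\int\Big(\kappa+QL^2\sum_{l\ge0}r_lk_l\Big)(X_1(t)-y_1)\,\rho'(t,y)\,dy .
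\]
Integrate over $[t_1,t_*]$, whose length is at most $\Theta$, and apply \eqref{slowpart} to each kernel. The claim follows from \eqref{k3}.
\end{proof}

Our assumption gives $L\le Q^{3/7}$, and hence $D/Q=(L^3/Q)^{1/2}\le Q^{1/7}$. By \eqref{gain} and Proposition \ref{single}, we get $Q\lesssim1+Q^{1/7}$, that is, $Q\lesssim1$.

We have shown that either $Q\lesssim1$, which includes the case where \eqref{large} fails, or
\[
Q<C_*\log^{7/3}(T+Q).
\]
In the second case, $Q\ge T$ again forces $Q\lesssim1$, while $Q<T$ gives $Q\lesssim\log^{7/3}(e+T)$. We have thus obtained the desired bound.

\begin{theorem}[Maximal velocity]\label{final}
For every $T<T_*$,
\[
Q(T)\lesssim\log^{7/3}(e+T),
\]
with a constant independent of $T$.
\end{theorem}

The continuation criterion now shows that $T_*=\infty$, and part (1) of Theorem \ref{main} follows. Part (2) follows from $\|E_i\|_\infty\lesssim\|\rho\|_\infty\lesssim Q(t)^3$. Part (3) follows from \eqref{energy}, since $|v|^k\le Q(t)^{k-2}|v|^2$ on the support of $f(t)$.

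\end{document}
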